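# WINDING NUMBERS AS MULTIPLICITIES: A SHORT PROOF OF THE ALEXANDER–WERMER THEOREM FOR CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scarred 1-cycle in $\mathbf C^n$ along which all polynomials have non-negative winding number bounds a positive holomorphic chain. We prove this by writing the chain down. Its multiplicity at a point of the polynomial hull is the winding number of a function whose only zero on the hull is that point. The analyticity of the hull is not quoted, but derived from an elementary estimate for a determinant. No connectedness hypothesis on the cycle is needed.

**Table of contents.**

1. The Winding Condition and the Main Theorem
2. The Hull of a Scarred Curve
3. The Chain and Its Boundary

## 1. The Winding Condition and the Main Theorem

Alexander and Wermer [AW], [W₂] characterized the smooth curves in $\mathbf C^n$ which bound positive holomorphic chains. Harvey and Lawson [HL₂] found a second proof, valid for scarred curves. Both proofs start from a deep theorem on polynomial hulls of curves ([W₁], [St], [A]), and then need a separate existence theorem to produce the chain. The proof given here uses no existence theorem for chains or positive currents, and it includes a short proof of the theorem on hulls.

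**Definition 1.1.** A **scarred 1-cycle** in $\mathbf C^n$ is a current $\Gamma=\sum_k n_k\Gamma_k$ with compact support, finite mass and $d\Gamma=0$. Here the $n_k$ are integers, and the $\Gamma_k$ are the components of an oriented 1-dimensional $C^1$-submanifold, properly embedded in the complement of a closed set $\Sigma$ of zero length.

Length means 1-dimensional Hausdorff measure. Writing $K=\operatorname{spt}\Gamma$, we see that $K$ has finite length and that $K-\Sigma$ is a $C^1$-submanifold. In [HL₂] the compactness of $K$ is implicit. There $K$ is also required to have finitely many components, or to lie in a continuum of finite length. We make neither assumption.

**Definition 1.2.** A **positive holomorphic 1-chain with boundary $\Gamma$** is a current $V=\sum_j m_j[V_j]$ of locally finite mass in $\mathbf C^n$ with $dV=\Gamma$, where the $m_j$ are positive integers and the $V_j$ are irreducible complex curves in $\mathbf C^n-K$.

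For $\varphi$ smooth and zero-free near $K$, put
$$
\operatorname{wind}(\varphi)=\frac1{2\pi i}\int_\Gamma\frac{d\varphi}{\varphi}.
$$
This is an integer, because $\varphi/|\varphi|$ pushes $\Gamma$ forward to an integral cycle on the unit circle. It is additive on products and vanishes on exponentials, so it is unchanged by small uniform perturbations. It therefore extends, with the same properties, to all zero-free continuous functions on $K$.

**Definition 1.3.** $\Gamma$ satisfies the **winding condition** if $\operatorname{wind}(P)\ge0$ for every polynomial $P$ without zeros on $K$.

(Definition 1.5 of [HL₂] is printed with a strict inequality. The example $P=1$ shows that the weak one is meant.)

**Main Theorem 1.4.** *A scarred 1-cycle $\Gamma$ in $\mathbf C^n$ which satisfies the winding condition is the boundary of a positive holomorphic 1-chain. The chain has finite mass and is supported in the polynomial hull of $K$.*

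Section 2 shows that the hull is analytic off $K$, and Section 3 assigns the multiplicities. The two function-theoretic inputs of Section 3, the Arens–Royden theorem and functions with a single zero on the hull, are taken from [AW]. There they help to verify the moment condition and the positivity of a chain supplied by [HL₁]. Here they define the chain, whose multiplicities are then non-negative integers by construction.

Thus the moment condition, the theorem of [HL₁] and the boundary regularity of the hull all drop out of the argument of [AW]. Compared with [HL₂], we do without Alexander's theorem [A], the duality theorem for cones of currents, the support theorem of [DS], and the structure theory of $dd^c$-closed currents.

**Note.** We assume $K\ne\emptyset$. Throughout, $X=\widehat K$ is the polynomial hull of $K$, and $z$ denotes a complex linear form on $\mathbf C^n$.

## 2. The Hull of a Scarred Curve

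The winding condition plays no role in this section, whose aim is the following.

**Theorem 2.1.** *$X-K$ is a complex analytic subset of $\mathbf C^n-K$ of dimension at most one.*

The statement is known. It goes back to [W₁], [St] and [A], and without connectedness it is contained in a theorem of Dinh [D]. The plan of moving Cauchy transforms of annihilating measures across the arcs of a plane projection is also classical; see [W₁], [B], [R], and the determinants in [HL₁]. What shortens it here is estimate (2.3), which makes it unnecessary to study boundary values of the individual Cauchy transforms.

**Definition 2.2.** A point $x\in K-\Sigma$ is **simple** for $z$ if $z$ does not vanish on the tangent line to $K$ at $x$, and $z(x)\notin z(K-\{x\})$. Let $K_z$ be the set of all other points of $K$. The form $z$ is **good** if $K_z$ has zero length.

The pairs $(x,z)$ with $x$ simple for $z$ form an open subset of $K\times(\mathbf C^n)^*$. In particular $K_z$ is compact.

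**Lemma 2.3.** *For each $p\in\mathbf C^n$, almost every $z$ satisfies $z(p)\notin z(K-\{p\})$. Almost every $z$ is good.*

**Proof.** Write $z(y)=\sum c_jy_j$. If $z(y)=z(p)$ for some $y\in K$ with $y_1\ne p_1$, then
$$
c_1=-\sum_{j>1}c_j\,\frac{y_j-p_j}{y_1-p_1}.
$$
For fixed $c_2,\dots,c_n$ this confines $c_1$ to a locally Lipschitz image of a subset of $K$, which has zero area. The other coordinates are treated in the same way, and the first assertion follows. Hence each $x\in K-\Sigma$ is simple for almost every $z$. Fubini's theorem gives the second assertion. ∎

**Proposition 2.4.** *Let $z$ be good. Let $\mathcal P$ be an algebra of polynomials containing $1$ and $z$, and let $A$ be its closure in $C(K)$. Then for every $a\notin z(K)$, the closed ideal $(z-a)A$ has finite codimension $\kappa(a)$ in $A$.*

**Proof.** For a measure $\mu$ on $K$ annihilating $A$, and $a\notin z(K)$, put
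$$
\mu_a(f)=\int\frac{f\,d\mu}{z-a}.
$$
These functionals annihilate $(z-a)A$, and every continuous functional on $A$ which does so is of this form: represent it by a measure $\sigma$ and take $\mu=(z-a)\sigma$. Therefore $\kappa(a)<s$ if and only if all the determinants
$$
\Delta(a)=\det\big(\mu^j_a(f_i)\big)_{1\le i,j\le s},\qquad f_i\in\mathcal P,\quad \mu^j\perp A,
\tag{2.1}
$$
vanish at $a$.

Each $\Delta$ is holomorphic on $\mathbf C-z(K)$. So if $\kappa$ is bounded on a non-empty open subset of a component of $\mathbf C-z(K)$, it is bounded on that whole component. Call such a component *tame*. The unbounded component is tame, since $z-a$ is invertible in $A$ for large $|a|$. We show that tameness passes across the image of a simple point $x_0$.

Near $x_0$ the set $K$ is a $C^1$ arc which $z$ embeds in $\mathbf C$. Let $\nu$ be a unit normal to the image arc at $z(x_0)$. There are an open arc $J\subset K$ about $x_0$ and constants $c,t_0>0$ such that
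$$
|z(y)-z(x)-t\nu|\ \ge\ c\,(|y-x|+|t|)\qquad\text{for } y\in K,\ x\in J,\ -t_0<t<t_0.
\tag{2.2}
$$
Indeed, for $x,y$ near $x_0$ the vector $z(y)-z(x)$ has length comparable to $|y-x|$ and is nearly perpendicular to $\nu$. For the remaining $y\in K$, the value $z(y)$ stays away from $z(x_0)$.

The points $z(x)+t\nu$ fill a neighborhood $D$ of $z(x_0)$. By (2.2), $D-z(K)$ consists of two connected pieces, $D^+$ where $t>0$ and $D^-$ where $t<0$.

Suppose that $\kappa\le r$ on $D^-$. Put $q=n+1+r$, and fix a determinant (2.1) of size $s=2q+1$. For $x\in J$ and $0<t<t_0$, consider the opposite points
$$
a=z(x)+t\nu\in D^+,\qquad b=z(x)-t\nu\in D^-.
$$
Let $f=\sum\lambda_if_i$ with $\lambda\in\mathbf C^s$ a unit vector. In what follows $C$ denotes constants independent of $x$, $t$ and $\lambda$. By (2.2) we always have $|\mu^j_a(f)|\le C/t$.

Now suppose that $f$ and its differential on $\mathbf C^n$ vanish at $x$, and that $f\in(z-b)A$. Then $|f(y)|\le C|y-x|^2$ on $K$ and $\mu_b^j(f)=0$. So (2.2) gives
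$$
|\mu^j_a(f)|=|\mu^j_a(f)-\mu^j_b(f)|=2t\left|\int\frac{f\,d\mu^j}{(z-a)(z-b)}\right|\ \le\ Ct.
\tag{2.3}
$$
We have imposed at most $q$ linear conditions on $\lambda$. Hence, after a unitary change of the $f_i$, which preserves $|\Delta(a)|$, there are $q+1$ rows bounded by $Ct$, and the other $q$ rows are bounded by $C/t$. Therefore $|\Delta(a)|\le Ct$.

The function equal to $\Delta$ on $D^+$ and to $0$ on the rest of $D$ is thus continuous, and it is holomorphic off its zero set. By Radó's theorem it is holomorphic on $D$, and so it vanishes identically. Hence $\kappa<s$ on $D^+$. The same argument applies with $D^+$ and $D^-$ interchanged.

It follows that the characteristic function of the union of the tame components extends from $\mathbf C-z(K)$ to a locally constant function on $\mathbf C-z(K_z)$. This last set is connected, because $z(K_z)$ is compact and has zero length. So every component is tame. ∎

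**Corollary 2.5.** *Let $\pi:\mathbf C^n\to\mathbf C^d$ be a linear map whose first component is a good form $z$, and let $a\notin z(K)$. Then only finitely many points of $\widehat{\pi(K)}$ have first coordinate $a$. In particular, $X_a=X\cap\{z=a\}$ is finite.*

**Proof.** Let $\mathcal P$ be the algebra of polynomials in the components of $\pi$. Evaluations at the points in question are linearly independent continuous functionals on $A$ which annihilate $(z-a)A$. So there are at most $\kappa(a)$ such points. For the last assertion take $\pi$ invertible. ∎

**Proof of Theorem 2.1.** Given $p_0\notin K$, use Lemma 2.3 to choose a good $z$ with $a_0=z(p_0)\notin z(K)$. Let $A$ be the closure in $C(K)$ of all polynomials. By Proposition 2.4 there are polynomials $e_1,\dots,e_k$ forming a basis of $A/(z-a_0)A$. The operator
$$
A\oplus\mathbf C^k\to A,\qquad (h,c)\mapsto (z-a)h+\sum c_ie_i,
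$$
is invertible for $a=a_0$. It is therefore invertible for all $a$ in a disc $U\subset\mathbf C-z(K)$ about $a_0$, and its inverse depends holomorphically on $a$. So every polynomial $f$ can be written on $K$ as
$$
f=(z-a)h+\sum c_i(f,a)\,e_i,\qquad h\in A,
\tag{2.4}
$$
where $c_i(f,a)$ is holomorphic in $a\in U$ and $|c_i(f,a)|\le C(a)\sup_K|f|$.

We claim that a point $p\in z^{-1}(U)$ lies in $X$ if and only if
$$
f(p)=\sum c_i\big(f,z(p)\big)\,e_i(p)\qquad\text{for all polynomials } f.
\tag{2.5}
$$
If $p\in X$, evaluation at $p$ extends to a character of $A$, and we apply it to (2.4) with $a=z(p)$. Conversely, (2.5) gives $|f(p)|\le C\sup_K|f|$ for all $f$, with $C$ independent of $f$. Applying this to the powers of $f$ shows that $p\in X$.

The equations (2.5) are holomorphic in $p$, so $X\cap z^{-1}(U)$ is analytic. Its dimension is at most one because the fibres $X_a$ are finite. ∎

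## 3. The Chain and Its Boundary

Assume now that $\Gamma$ satisfies the winding condition. Let $V_1,V_2,\dots$ be the 1-dimensional irreducible components of $X-K$. Let $W$ be the set of points near which $X-K$ is a smooth complex curve. Then $W$ omits only countably many points of $X-K$, and its connected components are the sets $V_j\cap W$.

We use three classical facts about a compact polynomially convex set $Y\subset\mathbf C^d$, and one about currents.

**(a)** (Oka–Weil; [G, Ch. III].) A function holomorphic near $Y$ is a uniform limit of polynomials on $Y$.

**(b)** (Arens–Royden; [G, Ch. III].) A zero-free continuous function on $Y$ has the form $Pe^h$, with $P$ a polynomial and $h$ continuous on $Y$.

**(c)** (Second Cousin problem.) If $d=2$, a closed complex curve in a neighborhood of $Y$ is, on a smaller neighborhood, the divisor of a holomorphic function. This is Oka's theorem [H, §5.5] together with the fact that $\check H^2(Y;\mathbf Z)=0$; see [AN] or [S, Ch. 2].

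**(d)** ([F, 4.1.31 and 4.1.20].) Let $T$ be a flat 1-current with compact support and $dT=0$. Near a point where $\operatorname{spt}T$ is contained in a $C^1$ arc, $T$ is a constant multiple of that arc. If $\operatorname{spt}T$ has zero length, then $T=0$. Compactly supported rectifiable currents and their boundaries are flat.

**Lemma 3.1.** *If $\varphi$ is continuous and zero-free on $X$, then $\operatorname{wind}(\varphi)=0$.*

**Proof.** By (b), $\operatorname{wind}(\varphi)=\operatorname{wind}(P)\ge0$ for some polynomial $P$. The same holds for $1/\varphi$. ∎

The next lemma and its proof follow [AW, Lemma 1.5].

**Lemma 3.2.** *For each $p\in W$ there is a function $f_p$, holomorphic near $X$, whose only zero on $X$ is $p$ and whose restriction to $W$ has a simple zero there.*

**Proof.** Choose a good $z$ which does not vanish on the tangent line to $W$ at $p$ and has $a=z(p)\notin z(K)$. Choose a linear form $w$ which is injective on the finite set $X_a$. Put $\pi=(z,w)$ and $Y=\widehat{\pi(K)}\subset\mathbf C^2$, so that $\pi(X)\subset Y$.

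By Corollary 2.5 the line $\{a\}\times\mathbf C$ meets $Y$ in a finite set. Take an open disc $E$ in this line, centered at $\pi(p)$, whose closure contains no other point of $Y$. Then $E$ is a closed complex curve in the complement of its boundary circle, and that complement is a neighborhood of $Y$. By (c), $E$ is the divisor of a function $F$ holomorphic near $Y$.

The function $f_p=F\circ\pi$ vanishes on $X$ only at $p$. Near $p$ it is $z-a$ times a zero-free function. ∎

Fix such an $f_p$ for each $p\in W$, and define
$$
m(p)=\operatorname{wind}(f_p).
$$
By (a) and the winding condition, $m(p)$ is a non-negative integer.

**Proposition 3.3. (The Argument Principle.)** *Let $g$ be holomorphic near $X$. Suppose that its zeros on $X$ are points $p_1,\dots,p_k$ of $W$, each a simple zero of $g|_W$. Then*
$$
\operatorname{wind}(g)=m(p_1)+\dots+m(p_k).
$$
*Moreover, $m$ is locally constant on $W$.*

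**Proof.** The quotient $g/(f_{p_1}\cdots f_{p_k})$ extends to a zero-free continuous function on $X$. Lemma 3.1 gives the formula.

The function $f_p$ is a coordinate on a neighborhood of $p$ in $W$, and it is bounded away from zero on the rest of $X$. So for $p'\in W$ near $p$, the function $g=f_p-f_p(p')$ has a simple zero at $p'$ and no other zero on $X$. Hence $m(p')=\operatorname{wind}(g)=\operatorname{wind}(f_p)=m(p)$. ∎

Let $m_j$ be the constant value of $m$ on $V_j\cap W$, and set
$$
V=\sum_{m_j>0}m_j[V_j].
$$
This is a positive holomorphic chain in $\mathbf C^n-K$, contained in $X$. It remains to bound its mass and compute its boundary.

**Lemma 3.4.** *$V$ has finite mass, and $d(z_*V)=z_*\Gamma$ for every good $z$.*

**Proof.** The set $z(K)$ has zero area. For $a\notin z(K)$ put
$$
N(a)=\operatorname{wind}(z-a)=\frac1{2\pi i}\int_\Gamma\frac{dz}{z-a}.
$$
Since $\Gamma$ has finite mass, $N$ is locally integrable. It vanishes for large $|a|$, so it is integrable on $\mathbf C$.

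The function $z$ has only countably many critical values on $W$, and it takes only countably many values on $X-K-W$. So for almost every $a$, Proposition 3.3 applies to $g=z-a$ and gives $\sum_{p\in X_a}m(p)=N(a)$. By change of variables,
$$
\int_V\psi(z)\,\tfrac i2\,dz\wedge d\bar z=\int_{\mathbf C}\psi(a)N(a)\,\tfrac i2\,da\wedge d\bar a
\tag{3.1}
$$
for every continuous $\psi\ge0$.

Take $\psi=1$ and add (3.1) over $n$ linearly independent good forms. The sum of the corresponding forms $\frac i2dz\wedge d\bar z$ dominates a positive multiple of the standard Kähler form. Hence $V$ has finite mass.

Equation (3.1) now says that $z_*V=N\,[\mathbf C]$. For a test function $\psi$ on $\mathbf C$, Fubini's theorem and the Cauchy–Pompeiu formula give
$$
\int_{\mathbf C}N\,d(\psi\,da)=\int_\Gamma\left(\frac1{2\pi i}\int_{\mathbf C}\frac{\partial\psi}{\partial\bar a}\,\frac{da\wedge d\bar a}{a-z}\right)dz=\int_\Gamma\psi(z)\,dz.
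$$
Together with its complex conjugate, this says that $d(z_*V)=z_*\Gamma$. ∎

**Completion of the proof of the Main Theorem.** By Lemma 3.4, $V$ is a rectifiable current in $\mathbf C^n$ with compact support. Like any holomorphic chain in $\mathbf C^n-K$, it is $d$-closed there. Hence
$$
T=dV-\Gamma
$$
is a flat 1-cycle supported in $K$.

Fix a good $z$. By Lemma 3.4, $z_*T=0$. Let $x$ be simple for $z$. By (d), near $x$ the current $T$ is a constant $c$ times an arc of $K$. The form $z$ embeds this arc in $\mathbf C$, and it maps the rest of $K$ away from $z(x)$. So near $z(x)$ the current $z_*T$ is $c$ times the image arc, which forces $c=0$.

Thus $T$ is supported in $K_z$, which has zero length. By (d) again, $T=0$. That is, $dV=\Gamma$. ∎

## References

[A] H. Alexander, *Polynomial approximation and hulls in sets of finite linear measure in* $\mathbf C^n$, Amer. J. Math. **93** (1971), 65–74.

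[AW] H. Alexander and J. Wermer, *Linking numbers and boundaries of varieties*, Ann. of Math. **151** (2000), 125–150.

[AN] A. Andreotti and R. Narasimhan, *A topological property of Runge pairs*, Ann. of Math. **76** (1962), 499–509.

[B] E. Bishop, *Analyticity in certain Banach algebras*, Trans. Amer. Math. Soc. **102** (1962), 507–544.

[D] T.-C. Dinh, *Enveloppe polynomiale d'un compact de longueur finie et chaînes holomorphes à bord rectifiable*, Acta Math. **180** (1998), 31–67.

[DS] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. **79** (1995), 487–513.

[F] H. Federer, Geometric Measure Theory, Springer-Verlag, New York, 1969.

[G] T. W. Gamelin, Uniform Algebras, Prentice-Hall, Englewood Cliffs, NJ, 1969.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *On boundaries of complex analytic varieties, I*, Ann. of Math. **102** (1975), 223–290.

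[HL₂] F. R. Harvey and H. B. Lawson, Jr., *Remarks on the Alexander-Wermer theorem for curves*, arXiv:math/0610611 (2006).

[H] L. Hörmander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, Amsterdam, 1990.

[R] H. L. Royden, *Algebras of bounded analytic functions on Riemann surfaces*, Acta Math. **114** (1965), 113–142.

[St] G. Stolzenberg, *Uniform approximation on smooth curves*, Acta Math. **115** (1966), 185–198.

[S] E. L. Stout, Polynomial Convexity, Progress in Mathematics **261**, Birkhäuser, Boston, 2007.

[W₁] J. Wermer, *The hull of a curve in* $\mathbf C^n$, Ann. of Math. **68** (1958), 550–561.

[W₂] J. Wermer, *The argument principle and boundaries of analytic varieties*, Operator Theory: Advances and Applications **127** (2001), 639–659.
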